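\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\P}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{A.\arabic{fact}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A short proof of the Liouville property for full groups\\ of subshifts with slow complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matte Bon proved that symmetric, finitely supported random walks on the topological full group of a subshift have zero entropy when the complexity is $o(n^2/\log^2 n)$ and no periodic point is isolated. We give a short, self-contained proof of this theorem and of its quantitative entropy bound. The heat kernel theory in the original argument is replaced by one application of the Cauchy--Schwarz inequality with a suitable weight. The assumption on periodic points turns out to be unnecessary.
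\end{abstract}

\section{Introduction}

Finitely generated infinite simple groups have been known since the work of Higman \cite{Higman}, but for sixty years none of them was known to be amenable. Juschenko and Monod \cite{JM} found the first amenable examples, by proving amenability of the simple groups that Matui \cite{Matui} had associated with minimal subshifts. Soon afterwards Matte Bon \cite{MB} showed that some of these groups have a stronger property, which concerns their random walks.

Given a probability measure $\mu$ on a countable group $G$, call $f:G\to\R$ \emph{harmonic} if $f(g)=\sum_h f(gh)\mu(h)$ for all $g$. The measure is \emph{Liouville} if bounded harmonic functions are constant on the subgroup that its support generates. The group has the \emph{Liouville property} if all its symmetric, finitely supported probability measures are Liouville.

\begin{thm}[Matte Bon]\label{T:simple}
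Infinite, finitely generated simple groups with the Liouville property exist, and they fall into uncountably many isomorphism classes.
\end{thm}

Further examples came later from Nekrashevych's simple groups of intermediate growth \cite{Nek}. The groups in \cite{MB} have exponential growth \cite{MatuiII}, and their Liouville property rests on an entropy estimate, Theorem \ref{main} below. The purpose of this note is to give an elementary proof of that estimate.

\subsection{Subshifts, topological full groups, and entropy}

Let $\A$ be a finite alphabet and let $\tau$ be the shift on $\A^\Z$, given by $(\tau x)_i=x_{i+1}$. A \emph{subshift} $(\Sigma,\tau)$ is a non-empty closed set $\Sigma\subset\A^\Z$ with $\tau\Sigma=\Sigma$. Its \emph{complexity} $\rho(n)$ is the number of words of length $n$ that occur in elements of $\Sigma$; this is a non-decreasing function of $n$. A \emph{cocycle} for a homeomorphism $g$ of $\Sigma$ is a continuous function $k:\Sigma\to\Z$ such that
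\[g(x)=\tau^{k(x)}x\qquad\text{for all }x\in\Sigma.\]
The homeomorphisms that admit a cocycle form a countable group $[[\tau]]$, the \emph{topological full group}. See \cite{Katzlinger} for a survey.

For a finitely supported probability measure $\mu$ on a group, write $H(\mu)=-\sum_g\mu(g)\log\mu(g)$. The \emph{random walk entropy} is $h(\mu)=\lim_n H(\mu^{*n})/n$. By a theorem of Kaimanovich and Vershik \cite{KV} and of Derriennic \cite{Der}, $\mu$ is Liouville exactly when $h(\mu)=0$.

\begin{thm}\label{main}
Let $(\Sigma,\tau)$ be a subshift with complexity $\rho$, and let $\mu$ be a symmetric, finitely supported probability measure on $[[\tau]]$. There is a constant $C>0$, depending only on the support of $\mu$, such that
\begin{equation}\label{E:main}
H(\mu^{*n})\leq C\rho\big(\lceil C\sqrt{n\log n}\,\rceil\big)\log n\qquad\text{for all }n\geq2.
\end{equation}
In particular, $h(\mu)=0$ whenever
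\begin{equation}\label{E:slow}
\lim_{n\to\infty}\Big(\frac{\log n}{n}\Big)^2\rho(n)=0.
\end{equation}
\end{thm}

\begin{remark}
\begin{enumerate}
\item This is \cite[Theorem 1.2]{MB}, except that there $\Sigma$ is assumed to have no isolated periodic points, and both conclusions are stated under \eqref{E:slow}.
\item The range of $n$ is printed as $n\geq1$ in \cite{MB}. The value $n=1$ has to be excluded, since the right-hand side of \eqref{E:main} then vanishes.
\end{enumerate}
\end{remark}

\subsection{Application to amenability and return probabilities}

As in \cite{MB}, the entropy bound has the following consequences, which now hold with no condition on periodic points.

\begin{cor}\label{C:amenable}
In the setting of Theorem \ref{main}, for all $n\geq2$,
\[\mu^{*2n}(e)\geq\exp\Big(-C\rho\big(\lceil C\sqrt{n\log n}\,\rceil\big)\log n\Big).\]
If \eqref{E:slow} holds, then $[[\tau]]$ is amenable.
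\end{cor}

A lower bound of this form is the input for the estimates of the F\o lner function in \cite[Corollary 1.7]{MB}. We have nothing to add to that deduction.

\subsection{Outline of the proof and structure of the paper}

We keep the plan of \cite{MB}. The random walk on $[[\tau]]$ moves a point $x$ along its $\tau$-orbit, and so induces a symmetric Markov chain on $\Z$. As long as this chain stays in an interval, it depends only on the letters of $x$ near that interval. If the chains stay within distance about $\sqrt{n\log n}$ of the origin up to time $n$, then the position of the walk in the group is described by one integer for each word of about that length.

The difficulty is to confine the chains, uniformly in $x$. In the proof of \cite{MB}, the only one we know of, this takes four steps: an on-diagonal bound for infinite graphs, the Gaussian estimates of Hebisch and Saloff-Coste \cite{HSC}, a reflection principle, and a modification of the graph when the orbit is finite. The outcome is a tail bound that is accurate at the scale $\sqrt n$.

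Our first observation is that this accuracy is not needed. At the scale $\sqrt{n\log n}$ a loss of a factor $n$ only changes the constant $C$, so a union bound over time suffices. The second is that the pointwise bound which remains has a direct proof of a few lines, valid for every symmetric chain with bounded jumps. The third is that one can run the chain on the exponents of $\tau$ instead of the points of the orbit, after which periodic points need no separate treatment. Apart from the elementary Fact \ref{F:split}, the resulting proof uses no outside result.

\medskip
\emph{Structure of the paper.} The estimate for chains on $\Z$ is proved in Section \ref{S:prelim}, and Theorem \ref{main} in Section \ref{S:proof}. Section \ref{S:examples} recalls how Theorem \ref{T:simple} follows. The Appendix records two standard inequalities for entropy.

\section{Preliminaries}\label{S:prelim}

\begin{prop}\label{P:exit}
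Let $K\geq1$ be an integer, and let $p$ be a Markov kernel on $\Z$ such that $p(a,b)=p(b,a)$ for all $a,b$, and $p(a,b)=0$ when $|a-b|>K$. Let $(X_j)$ be the chain with kernel $p$ started at $0$. For all integers $m,n\geq1$,
\[\P\Big(\max_{j\leq n}|X_j|>K(m+1)\Big)\leq 2Kn\,e^{-m^2/2n}.\]
\end{prop}

\begin{proof}
Write $Pf(a)=\sum_b p(a,b)f(b)$. Set $\theta=m/n$ and $w(a)=e^{\theta|a|/K}$, so that $w(b)/w(a)\in[e^{-\theta},e^{\theta}]$ whenever $p(a,b)>0$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{E:amgm}
\sqrt{Pw(a)\cdot P(1/w)(a)}\leq\sum_b p(a,b)\,\frac12\Big(\frac{w(b)}{w(a)}+\frac{w(a)}{w(b)}\Big)\leq\cosh\theta\leq e^{\theta^2/2}.
\end{equation}
Let $f:\Z\to\R$ be finitely supported. Cauchy--Schwarz gives $(Pf)^2\leq P(wf^2)\cdot P(1/w)$ pointwise, and so $(Pf)^2\cdot Pw\leq e^{\theta^2}P(wf^2)$ by \eqref{E:amgm}. Multiply by $w$, sum over $\Z$, and use the symmetry of $p$:
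\begin{equation}\label{E:key}
\sum (Pf)^2\cdot w\cdot Pw\;\leq\; e^{\theta^2}\sum w\cdot P(wf^2)\;=\;e^{\theta^2}\sum f^2\cdot w\cdot Pw.
\end{equation}
Now iterate \eqref{E:key}, starting from $f=\delta_0$. By symmetry $P^j\delta_0(a)=\P(X_j=a)$, hence
\[\P(X_j=a)^2\,w(a)\,Pw(a)\leq e^{j\theta^2}\,w(0)\,Pw(0).\]
Since $e^{-\theta}w\leq Pw\leq e^{\theta}w$, for $j\leq n$ and $|a|\geq K(m+1)$ we obtain
\[\P(X_j=a)\leq e^{j\theta^2/2+\theta}/w(a)\leq e^{n\theta^2/2-\theta m}=e^{-m^2/2n}.\]
The first exit from $[-K(m+1),K(m+1)]$ lands on one of $2K$ sites. Summing over these sites and over $j=1,\ldots,n$ proves the claim.
\end{proof}

\begin{remark}
The pointwise bound in this proof is a form of the inequality of Varopoulos \cite{Var} and Carne \cite{Carne}, which Carne proved with Chebyshev polynomials. Exponential weights are the method of Davies \cite{Davies}. They are used in discrete time in \cite{HSC} and, for lazy chains, by Coulhon, Grigor'yan and Zucca \cite{CGZ}. What makes the computation above short is the choice of the weight $w\cdot Pw$ in place of $w^2$. It brings in the product $Pw\cdot P(1/w)$, in which the local drift of the chain cancels to first order in $\theta$. A similar cancellation, between the drifts of the outward and return journeys, underlies Peyre's probabilistic proof of Carne's bound \cite{Peyre}.
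\end{remark}

\section{Proof of Theorem \ref{main}}\label{S:proof}

\emph{In this section $(\Sigma,\tau)$ is an arbitrary subshift, and $\mu$ is a symmetric probability measure on $[[\tau]]$ with finite support $S$.}

\medskip
An element of $[[\tau]]$ may have several cocycles, so we let each step of the walk carry one.

\begin{defin}
A \emph{move} is a pair $(s,k)$, where $s\in[[\tau]]$ and $k$ is a cocycle for $s$. Its \emph{inverse} is the move $(s^{-1},-k\circ s^{-1})$.
\end{defin}

Fix a cocycle for each element of $S$. Sample $s$ according to $\mu$, and take the corresponding move or its inverse with probability $1/2$ each. The law $\nu$ of this random move is finitely supported and invariant under inversion. Its first marginal is $\mu$, because $\mu$ is symmetric. Cocycles are continuous and $\Sigma$ is compact, so there is an integer $K\geq1$ such that, for every $(s,k)$ in the support of $\nu$,
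\begin{equation}\label{E:K}
|k|\leq K,\qquad\text{and}\qquad k(x)\text{ depends only on }x_{-K},\ldots,x_K.
\end{equation}

Let $(s_j,k_j)_{j\geq1}$ be independent moves with law $\nu$. Then $g_n=s_n\cdots s_1$ has law $\mu^{*n}$. For $x\in\Sigma$ define
\begin{equation}\label{E:X}
X_0(x)=0,\qquad X_j(x)=X_{j-1}(x)+k_j\big(\tau^{X_{j-1}(x)}x\big).
\end{equation}
By induction, $g_j(x)=\tau^{X_j(x)}x$.

\begin{lemma}\label{L:chain}
For each $x\in\Sigma$, the process $(X_j(x))_{j\geq0}$ is a Markov chain that satisfies the hypotheses of Proposition \ref{P:exit}.
\end{lemma}

\begin{proof}
The kernel is $p(a,b)=\nu\{(s,k):a+k(\tau^ax)=b\}$, which vanishes for $|a-b|>K$. If a move $(s,k)$ takes $a$ to $b$, then $\tau^bx=s(\tau^ax)$, so its inverse takes $b$ to $b-k(\tau^ax)=a$. As $\nu$ is invariant under inversion, $p$ is symmetric.
\end{proof}

The next lemma is the coupling observation of \cite[Lemma 3.5]{MB}.

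\begin{lemma}\label{L:local}
Suppose that $|X_j(x)|\leq l$ for all $j\leq n$, and that $y\in\Sigma$ agrees with $x$ on $[-l-K,l+K]$. Then $X_j(y)=X_j(x)$ for all $j\leq n$.
\end{lemma}

\begin{proof}
If $X_{j-1}(y)=X_{j-1}(x)=a$ with $|a|\leq l$, then $\tau^ay$ and $\tau^ax$ agree on $[-K,K]$. Hence $X_j(y)=X_j(x)$ by \eqref{E:K} and \eqref{E:X}, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $n\geq2$ and set
\[m=\lceil2\sqrt{n\log n}\,\rceil,\qquad l=K(m+1),\qquad N=\rho(2l+2K+1).\]
Choose points $x^1,\ldots,x^N\in\Sigma$ that display all $N$ possible words on $[-l-K,l+K]$. Let $E$ be the event that $|X_j(x^i)|\leq l$ for all $i\leq N$ and all $j\leq n$. By Lemma \ref{L:chain} and Proposition \ref{P:exit},
\[\P(E^c)\leq N\cdot2Kn\cdot n^{-2}=2KN/n.\]
On $E$, Lemma \ref{L:local} shows that $g_n(y)=\tau^{X_n(x^i)}y$ for every $y$ that displays the same word as $x^i$. Thus $g_n$ is determined by the integers $X_n(x^1),\ldots,X_n(x^N)\in[-l,l]$, and it takes at most $(2l+1)^N$ values on $E$. It takes at most $|S|^n$ values in all. By Fact \ref{F:split},
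\[H(\mu^{*n})\leq\log2+N\log(2l+1)+2KN\log|S|.\]
Since $1\leq\sqrt{n\log n}\leq n$, we have $2l+2K+1\leq11K\sqrt{n\log n}\leq11Kn$. Therefore
\[H(\mu^{*n})\leq\rho\big(\lceil11K\sqrt{n\log n}\,\rceil\big)\,\big(\log(22Kn)+2K\log|S|\big),\]
which gives \eqref{E:main}.

Finally, $r_n=\lceil C\sqrt{n\log n}\,\rceil$ satisfies $(\log r_n/r_n)^2\sim\log n/(4C^2n)$. So \eqref{E:slow} implies $\rho(r_n)\log n/n\to0$, and $h(\mu)=0$ by \eqref{E:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:amenable}]
The lower bound follows from \eqref{E:main} and Fact \ref{F:return}. Under \eqref{E:slow} it gives $\mu^{*2n}(e)^{1/2n}\to1$, which by Kesten's criterion \cite{Kesten} means that the support of $\mu$ generates an amenable group. Hence all finitely generated subgroups of $[[\tau]]$ are amenable, and so is $[[\tau]]$.
\end{proof}

\section{Examples}\label{S:examples}

We deduce Theorem \ref{T:simple} from the same examples and structural results as in \cite{MB}. Substitution and Toeplitz subshifts that satisfy \eqref{E:slow} can be found in \cite[Section 4]{MB}.

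For an irrational $\alpha\in(0,1)$, the \emph{Sturmian subshift} $(\Sigma_\alpha,\tau_\alpha)$ is the orbit closure in $\{0,1\}^\Z$ of the sequence $(\lfloor(j+1)\alpha\rfloor-\lfloor j\alpha\rfloor)_{j\in\Z}$. It is infinite and minimal (all orbits are dense), and its complexity is $n+1$; see \cite[Chapter 2]{Lothaire}. The letter $1$ has frequency $\alpha$ in each of its points, so the sets $\Sigma_\alpha$ are distinct.

\begin{proof}[Proof of Theorem \ref{T:simple}]
For an infinite minimal subshift, the commutator subgroup of the topological full group is infinite, simple and finitely generated \cite[Theorems 4.9 and 5.4]{Matui}. This applies to $G_\alpha=[[\tau_\alpha]]'$, which has the Liouville property by Theorem \ref{main} and the entropy criterion.

By \cite[Theorem 5.2]{BM}, which extends \cite[Corollary 4.4]{GPS}, if $G_\alpha\cong G_\beta$ then there is a homeomorphism $\phi:\Sigma_\alpha\to\Sigma_\beta$ with $\phi\tau_\alpha=\tau_\beta^{\pm1}\phi$. Such a map is determined by the sign and by the continuous function $x\mapsto\phi(x)_0$, and there are only countably many continuous functions $\Sigma_\alpha\to\{0,1\}$. So each isomorphism class contains $G_\beta$ for at most countably many $\beta$.
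\end{proof}

\section*{Appendix: two properties of entropy}

Both facts are standard. The first is a version of Fano's inequality, and it plays the same role in \cite{MB}. The entropy of a random variable means that of its law.

\begin{fact}\label{F:split}
If a random variable $Z$ takes at most $M$ values, and at most $M_0\geq1$ values on an event $E$, then $H(Z)\leq\log2+\log M_0+\P(E^c)\log M$.
\end{fact}

\begin{proof}
We have $H(Z)\leq H(\mathbf 1_E)+H(Z\mid\mathbf 1_E)$, and a law with at most $q$ atoms has entropy at most $\log q$.
\end{proof}

\begin{fact}\label{F:return}
If $\mu$ is symmetric and finitely supported, then $\mu^{*2n}(e)\geq\exp(-H(\mu^{*n}))$.
\end{fact}

\begin{proof}
By symmetry and Jensen's inequality,
\[\log\mu^{*2n}(e)=\log\sum_g\mu^{*n}(g)^2\geq\sum_g\mu^{*n}(g)\log\mu^{*n}(g).\qedhere\]
\end{proof}

\begin{thebibliography}{CGZ05}

\bibitem[BM08]{BM} S. Bezuglyi and K. Medynets. Full groups, flip conjugacy, and orbit equivalence of Cantor minimal systems. \emph{Colloq. Math.} 110 (2008), 409--429.

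\bibitem[Car85]{Carne} T. K. Carne. A transmutation formula for Markov chains. \emph{Bull. Sci. Math.} 109 (1985), 399--405.

\bibitem[CGZ05]{CGZ} T. Coulhon, A. Grigor'yan and F. Zucca. The discrete integral maximum principle and its applications. \emph{Tohoku Math. J.} 57 (2005), 559--587.

\bibitem[Dav87]{Davies} E. B. Davies. Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.} 109 (1987), 319--333.

\bibitem[Der80]{Der} Y. Derriennic. Quelques applications du th\'eor\`eme ergodique sous-additif. \emph{Ast\'erisque} 74 (1980), 183--201.

\bibitem[GPS99]{GPS} T. Giordano, I. F. Putnam and C. F. Skau. Full groups of Cantor minimal systems. \emph{Israel J. Math.} 111 (1999), 285--320.

\bibitem[Hig51]{Higman} G. Higman. A finitely generated infinite simple group. \emph{J. London Math. Soc.} 26 (1951), 61--64.

\bibitem[HSC93]{HSC} W. Hebisch and L. Saloff-Coste. Gaussian estimates for Markov chains and random walks on groups. \emph{Ann. Probab.} 21 (1993), 673--709.

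\bibitem[JM13]{JM} K. Juschenko and N. Monod. Cantor systems, piecewise translations and simple amenable groups. \emph{Ann. of Math.} 178 (2013), 775--787.

\bibitem[Kat19]{Katzlinger} L. Katzlinger. Topological full groups. arXiv:1907.07424.

\bibitem[Kes59]{Kesten} H. Kesten. Full Banach mean values on countable groups. \emph{Math. Scand.} 7 (1959), 146--156.

\bibitem[KV83]{KV} V. A. Kaimanovich and A. M. Vershik. Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.} 11 (1983), 457--490.

\bibitem[Lot02]{Lothaire} M. Lothaire. \emph{Algebraic Combinatorics on Words}. Cambridge University Press, 2002.

\bibitem[Mat06]{Matui} H. Matui. Some remarks on topological full groups of Cantor minimal systems. \emph{Internat. J. Math.} 17 (2006), 231--251.

\bibitem[Mat13]{MatuiII} H. Matui. Some remarks on topological full groups of Cantor minimal systems II. \emph{Ergodic Theory Dynam. Systems} 33 (2013), 1542--1549.

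\bibitem[MB14]{MB} N. Matte Bon. Subshifts with slow complexity and simple groups with the Liouville property. \emph{Geom. Funct. Anal.} 24 (2014), 1637--1659. Statement numbers refer to arXiv:1402.2234.

\bibitem[Nek18]{Nek} V. Nekrashevych. Palindromic subshifts and simple periodic groups of intermediate growth. \emph{Ann. of Math.} 187 (2018), 667--719.

\bibitem[Pey08]{Peyre} R. Peyre. A probabilistic approach to Carne's bound. \emph{Potential Anal.} 29 (2008), 17--36.

\bibitem[Var85]{Var} N. Th. Varopoulos. Long range estimates for Markov chains. \emph{Bull. Sci. Math.} 109 (1985), 225--252.

\end{thebibliography}

\end{document}
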